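\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\finproof}{{\hfill\rule{5pt}{5pt}\par\medskip}}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large\bf A family of tridiagonal pairs from $2\times2$ block matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{4mm}

\centerline{\bf Abstract}\vspace{1mm}
We give a short, self-contained proof of Baseilhac's theorem that two matrices
of size $2^N$ attached to the open XXZ spin chain form a tridiagonal pair of
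diameter $N$. One scalar recursion gives the block tridiagonal structure and
all its coefficients. Irreducibility follows by induction on $N$, because the
$q$-commutator of the two matrices is a scalar plus a nilpotent matrix. Only
elementary linear algebra is used. The assumption of generic parameters is
replaced by necessary and sufficient conditions, and $q$ may be a root of
unity. The recurrence relations, $q$-difference equations and orthogonality of
the overlap functions are deduced.
\vspace{2mm}

{\small MSC:\ 15A21;\ 17B37;\ 39A13;\ 42C05}

{\small {\bf Keywords}: Tridiagonal pair; $q$-Onsager algebra; Irreducibility;
Overlap functions}

\section{Introduction}
The $q$-Racah polynomials obey a three-term recurrence in their degree and a
second-order difference equation in their argument. Both properties come from
a Leonard pair: two linear maps, each of which is irreducible tridiagonal in an
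eigenbasis of the other \cite{Zhed,TerLP}. When the eigenvalues are allowed to
have multiplicities, one arrives at the tridiagonal (TD) pairs of Ito, Tanabe
and Terwilliger \cite{ITT}. The matrices are then block tridiagonal, and the
absence of a common invariant subspace can no longer be read off from their
shape.

In \cite{Bas}, Baseilhac studied two matrices $\cW_0^{(N)},\cW_1^{(N)}$ on
$(\C^2)^{\otimes N}$ which occur in the open XXZ spin chain. His main result
\cite[Section 3.3]{Bas} is that for generic parameters they form a TD pair of
diameter $N$, with binomial multiplicities, factorized eigenvectors and
recursively computable matrix entries. He obtains the block tridiagonal
structure by comparing two expansions term by term, which leads to sixteen
formulas for the entries. Irreducibility is then inferred from this structure.
That step needs a further argument, since the same structure is present for
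parameters at which the pair is reducible (see Section \ref{sec:one}).

The construction was extended to higher spins in \cite{BVZ}. There the block
tridiagonal structure is derived from the $q$-Dolan--Grady relations, following
\cite{Ter03}, and irreducibility is assumed. For two tensor factors of
arbitrary spin, see also \cite{BC}. The only complete route to irreducibility
for all $N$ that we know of is the classification of the irreducible
finite-dimensional modules of the $q$-Onsager algebra by Ito and Terwilliger
\cite{IT,ITsum}. It applies when $q$ is not a root of unity, and it rests on the
representation theory of the augmented tridiagonal algebra and its embedding in
the quantum loop algebra of $sl_2$.

Our aim is to prove the whole result directly from the recursive definition of
the matrices. The new step is the proof of irreducibility, Proposition
\ref{irr}. Three polynomials in the pair, of degrees one, two and three, are
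block triangular, and their diagonal blocks generate the pair with one site
fewer. An induction then reduces the question to the fact that a commutator has
trace zero. The proof uses no quantum group, no $q$-Dolan--Grady relations and
no result from the literature. The family is defined in Section 2, the main
result (Theorem \ref{main}) is proved in Section 3, and the overlap functions
are treated in Section 4.
\vspace{1mm}

{\bf Convention}: The parameters $\alpha,\alpha^*,\phi,\theta$ are independent
complex numbers. We put
\[
q=e^\phi,\qquad t=e^{\phi/2},\qquad \kappa=\sinh(\phi/2),
\]
and we assume throughout that $q^2\neq1$. Equivalently,
$\sinh\phi=\kappa(t+t^{-1})\neq0$. We write $[P,Q]=PQ-QP=(\ad P)(Q)$ and
$[P,Q]_q=tPQ-t^{-1}QP$.

\section{The family of pairs}
\begin{definition}[\cite{ITT}]\label{defTD}
Two linear maps $A,B$ of a nonzero finite-dimensional vector space $V$ form a
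TD pair of diameter $d$ if the following hold.
\begin{enumerate}
\item Each of $A,B$ is diagonalizable.
\item The eigenspaces of $A$ can be listed as $V_0,\dots,V_d$ so that
$BV_n\subseteq V_{n-1}+V_n+V_{n+1}$.
\item The eigenspaces of $B$ can be listed as $V^*_0,\dots,V^*_d$ so that
$AV^*_s\subseteq V^*_{s-1}+V^*_s+V^*_{s+1}$.
\item The pair is irreducible: only $0$ and $V$ are invariant under both maps.
\end{enumerate}
Spaces with index $-1$ or $d+1$ are understood to be zero.
\end{definition}

Let $f_+,f_-$ be the standard basis of $\C^2$, and let $\sigma_\pm$ be given by
$\sigma_\pm f_\mp=f_\pm$, $\sigma_\pm f_\pm=0$.

\begin{definition}[\cite{Bas}]\label{defW}
Put $k_\pm=\mp\kappa e^{\pm i\theta}$, $X=k_+\sigma_++k_-\sigma_-$ and
$K={\rm diag}(t,t^{-1})$. Starting from the scalars $\cW_0^{(0)}=\cosh\alpha$
and $\cW_1^{(0)}=\cosh\alpha^*$, define on $V=(\C^2)^{\otimes N}$
\begin{equation}\label{op}
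\cW_0^{(N)}=X\otimes I+K\otimes\cW_0^{(N-1)},\qquad
\cW_1^{(N)}=X\otimes I+K^{-1}\otimes\cW_1^{(N-1)}.
\end{equation}
\end{definition}

The setting of \cite{Bas} is the special case in which $\phi$ is imaginary,
$\theta$ is real and $q$ is not a root of unity. The eigenvalues will be
\[
\lambda_n=\cosh\big(\alpha+(N-2n)\phi/2\big),\qquad
\tilde\lambda_s=\cosh\big(\alpha^*+(N-2s)\phi/2\big)\qquad(0\le n,s\le N).
\]
We have
$\lambda_n-\lambda_m=2\sinh\big(\alpha+(N-n-m)\phi/2\big)\sinh\big((m-n)\phi/2\big)$.
Hence each of the two sequences has $N+1$ distinct terms if and only if
\begin{equation}\label{D}
q^j\neq1\quad(1\le j\le N),\qquad
e^{2\alpha},\ e^{2\alpha^*}\notin\{q^{1-N},q^{2-N},\dots,q^{N-1}\}.
\end{equation}
The only other condition in the theorem is
\begin{equation}\label{I}
\cosh\alpha+\cosh\alpha^*\neq0.
\end{equation}

\begin{remark}\rm
For $q$ not a root of unity, (\ref{D}) and (\ref{I}) are the conditions of
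\cite[Theorem 1]{ITsum} for $N$ two-dimensional factors with evaluation
parameter $1$. In that case we claim only a new proof. Our argument is specific
to the family (\ref{op}) and does not replace the general classification.
\end{remark}

\section{Block tridiagonal structure and irreducibility}
We abbreviate $A=\cW_0^{(N)}$ and $B=\cW_1^{(N)}$. A prime denotes the same
object for $N-1$ sites, so that $V=\C^2\otimes V'$. Put $e_+=e^{i\theta}f_+$
and $e_-=f_-$, so that $Xe_\pm=\pm\kappa e_\mp$. Writing $(v,w)$ for
$e_+\otimes v+e_-\otimes w$, we can state (\ref{op}) as
\begin{equation}\label{block}
A=\begin{pmatrix}tA'&-\kappa\\ \kappa&t^{-1}A'\end{pmatrix},\qquad
B=\begin{pmatrix}t^{-1}B'&-\kappa\\ \kappa&tB'\end{pmatrix}.
\end{equation}
Give $\C^2$ the symmetric bilinear form with $\la e_\pm,e_\pm\ra=\mp1$ and
$\la e_+,e_-\ra=0$, and give $V$ the product form. The vectors
$u(x)=xe_++e_-$ satisfy
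\begin{equation}\label{site}
\la u(y),u(x)\ra=1-xy,\quad
\la u(y),Xu(x)\ra=\kappa(x+y),\quad
\la u(y),K^{-1}u(x)\ra=t-xy/t.
\end{equation}
These expressions are symmetric in $x,y$. Thus $X$ and $K^{\pm1}$ are
self-adjoint for the form, and so are $A$ and $B$.\footnote{The form is a way
of writing the biorthogonality relations of \cite[Section 4.4]{Bas}. Every TD
pair over $\C$ has such a form \cite{NT}.}

\subsection{Example $N=1$}\label{sec:one}
Here $A-B$ is diagonal, and its two entries differ by
$2\kappa(\cosh\alpha+\cosh\alpha^*)$. If (\ref{I}) holds, the only lines
invariant under $A-B$ are $\C e_\pm$. Neither is invariant under $A$, so the
pair is irreducible.

If (\ref{I}) fails, $A-B$ is a scalar, so $A$ and $B$ have a common eigenvector
$v$. By (\ref{op}), the subspace $(\C^2)^{\otimes(N-1)}\otimes v$ is then
invariant under $\cW_0^{(N)}$ and $\cW_1^{(N)}$ for every $N\ge1$. This happens
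for $\alpha^*=\alpha+i\pi$, which is compatible with (\ref{D}) and therefore
with Propositions \ref{diag}--\ref{dual} below.

\subsection{The two eigenbases for general $N$}
For $\ve=(\ve_1,\dots,\ve_N)\in\{\pm1\}^N$, let $|\ve|$ be the number of
entries equal to $-1$, and let $\ve'=(\ve_1,\dots,\ve_{N-1})$. The eigenvectors
found in \cite{Bas} are
\[
\psi_\ve=u(x_N(\ve))\otimes\cdots\otimes u(x_1(\ve)),\qquad
x_l(\ve)=z_{l-1}(\ve)^{\ve_l},\qquad
z_l(\ve)=e^\alpha t^{\ve_1+\dots+\ve_l}.
\]

\begin{proposition}\label{diag}
We have $A\psi_\ve=\lambda_{|\ve|}\psi_\ve$. The vectors $\psi_\ve$ are
pairwise orthogonal, and
\[
\nu_\ve:=\la\psi_\ve,\psi_\ve\ra=\prod_{l=1}^N\big(1-x_l(\ve)^2\big).
\]
If (\ref{D}) holds, they form a basis of $V$, and the eigenspaces of $A$ are
the spaces $V_n={\rm span}\{\psi_\ve:|\ve|=n\}$, of dimension $\binom Nn$.
\end{proposition}

\noindent{\it Proof}: Put $c(x)=(x+x^{-1})/2$. Comparing the two components
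gives
\[
\big(X+c(x)K\big)u(x)=c(tx)\,u(x).
\]
As in \cite{Bas}, we show by induction that $A\psi_\ve=c(z_N)\psi_\ve$, which
is clear for $N=0$. The eigenvalue of $A'$ on $\psi_{\ve'}$ is
$c(z_{N-1})=c(x_N)$. So $A\psi_\ve=c(tx_N)\psi_\ve$, and $tx_N=z_N^{\ve_N}$
gives $c(tx_N)=c(z_N)=\lambda_{|\ve|}$.

By (\ref{site}),
$\la\psi_\delta,\psi_\ve\ra=\prod_l\big(1-x_l(\delta)x_l(\ve)\big)$. If
$\delta\ne\ve$, the factor at the first index where they differ is zero.
Finally, each $x_l^2$ has the form $(e^{2\alpha}q^m)^{\pm1}$ with $|m|<N$. Under
(\ref{D}) all $\nu_\ve$ are therefore nonzero, so the $2^N$ vectors are
independent.\finproof

\begin{proposition}\label{tri}
Assume (\ref{D}) and write $B\psi_\ve=\sum_\delta M_{\delta\ve}\psi_\delta$.
The entries are determined by $M=\cosh\alpha^*$ for $N=0$ and by
\begin{equation}\label{rec}
M_{\delta\ve}=
\frac{\kappa(x+y)\,{\bf 1}_{\delta'=\ve'}+(t-xy/t)\,M'_{\delta'\ve'}}{1-y^2},
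\qquad x=x_N(\ve),\quad y=x_N(\delta).
\end{equation}
They vanish when $|\delta|$ and $|\ve|$ differ by more than one. That is,
$BV_n\subseteq V_{n-1}+V_n+V_{n+1}$.
\end{proposition}

\noindent{\it Proof}: From (\ref{op}) and (\ref{site}),
\begin{equation}\label{two}
\la\psi_\delta,B\psi_\ve\ra=\kappa(x+y)\la\psi_{\delta'},\psi_{\ve'}\ra
+(t-xy/t)\la\psi_{\delta'},B'\psi_{\ve'}\ra .
\end{equation}
Division by $\nu_\delta=(1-y^2)\nu_{\delta'}$ gives (\ref{rec}). As $B$ is
self-adjoint, it remains to show that (\ref{two}) vanishes for
$|\delta|\ge|\ve|+2$. In that case $|\delta'|>|\ve'|$, so the first term is
zero. If $|\delta'|\ge|\ve'|+2$, the second term is zero by induction on $N$.
Otherwise $|\delta'|=|\ve'|+1$, $\delta_N=-1$ and $\ve_N=1$. Then
$xy=z_{N-1}(\ve)/z_{N-1}(\delta)=t^2$, and the second term is again
zero.\finproof

The second eigenbasis of \cite{Bas} is indexed by $\eta\in\{\pm1\}^N$:
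\[
\varphi_\eta=u(\tilde x_N(\eta))\otimes\cdots\otimes u(\tilde x_1(\eta)),\qquad
\tilde x_l(\eta)=-\big(e^{\alpha^*}t^{\eta_1+\dots+\eta_{l-1}}\big)^{-\eta_l}.
\]

\begin{proposition}\label{dual}
Assume (\ref{D}). The $\varphi_\eta$ form an orthogonal basis of $V$, with
$\tilde\nu_\eta:=\la\varphi_\eta,\varphi_\eta\ra=\prod_l(1-\tilde x_l(\eta)^2)$,
and
\[
B\varphi_\eta=\tilde\lambda_{|\eta|}\varphi_\eta,\qquad
A\varphi_\eta=\sum_{||\zeta|-|\eta||\le1}\tilde M_{\zeta\eta}\varphi_\zeta .
\]
Here $\tilde M$ is obtained from $M$ by the substitution
$(\alpha,\alpha^*,\phi,\theta)\mapsto(-\alpha^*,-\alpha,-\phi,\theta+\pi)$.
\end{proposition}

\noindent{\it Proof}: This substitution, taken from \cite{Bas}, fixes $X$,
inverts $K$ and exchanges $\cosh\alpha$ with $\cosh\alpha^*$. So it exchanges
$A$ and $B$. It changes the sign of $e_+$, sends $\psi_\eta$ to $\varphi_\eta$,
and preserves the form and (\ref{D}). Now apply Propositions \ref{diag} and
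\ref{tri}.\finproof

\subsection{Irreducibility for general $N$}
The next proof is independent of the eigenbases and does not assume (\ref{D}).

\begin{proposition}\label{irr}
If $\cosh\alpha+\cosh\alpha^*\ne0$, the pair $A,B$ is irreducible.
\end{proposition}

\noindent{\it Proof}: Put $S'=A'+B'$. Multiplying the matrices (\ref{block})
gives
\[
[A,B]_q=\begin{pmatrix}[A',B']_q-2\kappa^3&-2\kappa\sinh\phi\;S'\\
0&[A',B']_q-2\kappa^3\end{pmatrix}.
\]
By induction, $[A,B]_q$ differs by a scalar from $-2\kappa\sinh\phi\;G$, where
\[
G=0\quad(N=0),\qquad G=\begin{pmatrix}G'&S'\\0&G'\end{pmatrix}\quad(N\ge1).
\]
Thus $G$ is a polynomial in $A,B$. It is strictly upper triangular, hence
nilpotent. Two more polynomials in $A,B$ are block upper triangular:
\[
A-B=\begin{pmatrix}D_+&0\\0&D_-\end{pmatrix},\qquad
[G,A]=\begin{pmatrix}C_+&*\\0&C_-\end{pmatrix},
\]
where $D_\pm=t^{\pm1}A'-t^{\mp1}B'$ and $C_\pm=t^{\pm1}[G',A']\pm\kappa S'$.
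Eliminating $B'$, we get
\begin{equation}\label{key}
t^{\mp1}C_\pm\pm\kappa D_\pm=(\ad G'\pm\sinh\phi)(A').
\end{equation}
Since $\ad G'$ is nilpotent and $\sinh\phi\ne0$, the operator
$\ad G'\pm\sinh\phi$ has an inverse which is a polynomial in $\ad G'$. So, for
either sign, the algebra generated by $G',D_\pm,C_\pm$ contains $A'$. By the
formula for $D_\pm$, it also contains $B'$.

We now use induction on $N$, the case $N=0$ being trivial. Suppose that
$W\neq0,V$ is invariant under $A$ and $B$, and put
\[
W_+=\{v\in V':(v,0)\in W\},\qquad
W_-=\{w\in V':(v,w)\in W\mbox{ for some }v\}.
\]
If a block upper triangular matrix preserves $W$, then its upper diagonal block
preserves $W_+$ and its lower diagonal block preserves $W_-$. Hence $W_\pm$ is
invariant under $G',D_\pm,C_\pm$, and so under $A'$ and $B'$. By induction, each
of $W_\pm$ is $0$ or $V'$. Moreover $\dim W=\dim W_++\dim W_-$, and
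$W_+\subseteq W_-$ because $A(v,0)=(tA'v,\kappa v)$. This leaves only $W_+=0$
and $W_-=V'$. In other words, $W=\{(Tw,w):w\in V'\}$ for a linear map $T$ of
$V'$.

The invariance of this graph under $G$ says that $G'T+S'=TG'$. Therefore
$\tr S'=0$. But (\ref{block}) gives
\[
\tr S'=(t+t^{-1})^{N-1}(\cosh\alpha+\cosh\alpha^*)\neq0,
\]
a contradiction.\finproof

\begin{remark}\rm
The operators used here are known. The $q$-commutator and its recursion in $N$
occur among the generators constructed by Baseilhac and Koizumi \cite{BK1,BK2}.
Commutators with it produce the real root vectors of Baseilhac and Kolb
\cite{BKolb}.
\end{remark}

\begin{theorem}\label{main}
Let $N\ge1$ and $q^2\ne1$. The matrices $\cW_0^{(N)},\cW_1^{(N)}$ form a TD
pair of diameter $N$ if and only if (\ref{D}) and (\ref{I}) hold. In that case
their eigenvalues $\lambda_n,\tilde\lambda_n$ have multiplicity $\binom Nn$,
and their eigenbases and matrix entries are given by Propositions
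\ref{diag}--\ref{dual}. In particular, this holds for generic
$\alpha,\alpha^*$, for every $\theta$ and every $q$ that is not a root of
unity.
\end{theorem}

\noindent{\it Proof}: Assume (\ref{D}) and (\ref{I}). Propositions
\ref{diag}--\ref{dual} give conditions 1--3 of Definition \ref{defTD} with
$d=N$, and Proposition \ref{irr} gives condition 4.

Conversely, (\ref{I}) is necessary by Section \ref{sec:one}. For fixed $\phi$,
all $\nu_\ve$ are nonzero for a dense set of $\alpha$. By Proposition
\ref{diag} and continuity, the characteristic polynomial of $A$ is
$\prod_n(\lambda-\lambda_n)^{\binom Nn}$ for every $\alpha$. By symmetry, the
same holds for $B$ with $\tilde\lambda_n$. If both matrices have $N+1$ distinct
eigenvalues, (\ref{D}) follows.\finproof

\section{The related overlap functions}
Assume (\ref{D}). By (\ref{site}), the overlaps of the two bases are products:
\[
\la\varphi_\eta,\psi_\ve\ra=\prod_{l=1}^N\big(1-\tilde x_l(\eta)x_l(\ve)\big).
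\]
For $\alpha,\alpha^*,\phi$ imaginary and $\theta$ real, these are the overlaps
of \cite[Section 4]{Bas}, and all eigenvalues are real. Following that paper,
we normalize by the sequence $\ve=(1,\dots,1)$:
\[
U(\eta)=\la\varphi_\eta,\psi_{(1,\dots,1)}\ra,\qquad
\cF_\ve(\eta)=\la\varphi_\eta,\psi_\ve\ra/U(\eta).
\]
Each factor of $U(\eta)$ has the form $1+e^{\alpha\pm\alpha^*}q^m$ with
$0\le m<N$. In this section we assume that these numbers are nonzero. The label
$\eta$ stands for the eigenvalue $\tilde\lambda_{|\eta|}$ together with a
multiplicity index. We do not reproduce the worked example $N=2$ of
\cite{Bas}.

\subsection{Recurrence relations and $q$-difference equations}
Let $B$ act on either argument of $\la\varphi_\eta,B\psi_\ve\ra$, and divide by
$U(\eta)$. Do the same for $A$. Propositions \ref{diag}--\ref{dual} give
\begin{align*}
\tilde\lambda_{|\eta|}\,\cF_\ve(\eta)
&=\sum_{||\delta|-|\ve||\le1}M_{\delta\ve}\,\cF_\delta(\eta),\\
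\lambda_{|\ve|}\,\cF_\ve(\eta)
&=\sum_{||\zeta|-|\eta||\le1}\tilde M_{\zeta\eta}\,
\frac{U(\zeta)}{U(\eta)}\,\cF_\ve(\zeta).
\end{align*}
The first line is the coupled recurrence in $n=|\ve|$ of
\cite[Section 4.3]{Bas}. The second is the system of second-order
$q$-difference equations in $s=|\eta|$ given there.

\subsection{Orthogonality}
Expanding $\la\psi_\delta,\psi_\ve\ra$ in the orthogonal basis $\varphi_\eta$
gives the relation of \cite[Section 4.4]{Bas}, with the weight in product form:
\[
\sum_{\eta\in\{\pm1\}^N}w(\eta)\,\cF_\delta(\eta)\cF_\ve(\eta)
=\nu_\ve\,{\bf 1}_{\delta=\ve},\qquad
w(\eta)=\frac{U(\eta)^2}{\tilde\nu_\eta}
=\prod_{l=1}^N\frac{\big(1-e^\alpha t^{l-1}\tilde x_l(\eta)\big)^2}
{1-\tilde x_l(\eta)^2}.
\]

\vspace{4mm}
\centerline{\bf\large Appendix A: The matrix entries}
\vspace{3mm}

This appendix is not needed for the proof. Put $x_l=x_l(\ve)$ and
$y_l=x_l(\delta)$. Iterating (\ref{two}) gives the closed formula
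\[
\nu_\delta M_{\delta\ve}=\cosh\alpha^*\prod_{l=1}^N(t-x_ly_l/t)
+\kappa\sum_{j=1}^N(x_j+y_j)\prod_{l<j}(1-x_ly_l)\prod_{l>j}(t-x_ly_l/t).
\]
To compare with \cite[Appendix A]{Bas}, order the sequences with $|\ve|=n$
recursively, those ending in $+1$ coming first. The entries called $b,a,c$
there are the $M_{\delta\ve}$ with $|\delta|-|\ve|=1,0,-1$ respectively. The
cases listed there correspond to fixing, in (\ref{rec}), the signs
$\delta_N,\ve_N$ and whether $\delta'=\ve'$. For example, let $\ve_N=1$,
$\delta'=\ve'$ and $\beta=\alpha+(N-1-2n)\phi/2$. Then
\[
M_{\delta\ve}=
\frac{M'_{\ve'\ve'}\sinh(\beta-\phi/2)-\kappa}{\sinh\beta}\quad(\delta_N=1),
\qquad
M_{\delta\ve}=
\frac{\kappa e^\beta(M'_{\ve'\ve'}+\cosh\beta)}{\sinh\beta}\quad(\delta_N=-1).
\]

\end{document}
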